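\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\rd}{\mathrm{rd}}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmq}{Remark}[section]

\begin{document}
\title{Optimal descent of minima in \textsc{Kummer} towers and application to \textsc{Siegel}'s lemma.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
Let $K$ be a number field and $\Or_K$ its ring of integers. All our algebraic extensions of $\Q$ are taken inside $\C$. A \emph{bundle} over $K$ is a finitely generated projective $\Or_K$-module $E$, equipped with a hermitian norm on $E_\sigma=E\otimes_\sigma\C$ for each embedding $\sigma:K\to\C$, compatibly with complex conjugation. Its height is $h(E)=-\widehat{\deg}(E)/[K:\Q]$. If $L/K$ is finite and $V$ is a subspace of $E_L=E\otimes L$, then $h(V)$ denotes the height of the bundle $V\cap(E\otimes\Or_L)$ over $L$. It does not change when $L$ is enlarged. For $E=\Or_K^N$ with the standard norms, it is the usual absolute logarithmic height of a subspace of $L^N$ (see \cite{sch}).

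If $M$ is an algebraic extension of $K$, we write $\lambda(E,M)$ for the infimum of the heights of the lines of $E_M$. We put
$$c_r(M)=\sup_E\left(\lambda(E,M)-\frac{h(E)}{r}\right),$$
where $E$ runs through the bundles of rank $r$ over the number fields contained in $M$. Following \textsc{Gaudron} and \textsc{R\'emond} \cite{gr}, we call $M$ a \emph{Siegel field} if all the $c_r(M)$ are finite. Over such a field, every $r$-dimensional subspace $V$ of $M^N$ contains a line of height at most $h(V)/r+O_{r,M}(1)$. Number fields are Siegel fields (see \cite{bv}), with constants that necessarily depend on the discriminant (see \cite{rt1}). In infinite degree, both behaviours occur:

\begin{theo}[Roy--Thunder \cite{rt2}, Zhang \cite{zha}; Gaudron--R\'emond \cite{gr}]
The field $\bar\Q$ is a Siegel field. An infinite algebraic extension of $\Q$ in which every set of bounded height is finite is not a Siegel field.
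\end{theo}

The problem of deciding which infinite extensions are Siegel fields originates in \cite{gr}. The negative examples that we know of in the literature rest on the scarcity of elements of small height, or on genericity arguments (compare \cite{dkmwy}). We settle the problem here for composita of infinitely many Kummer towers
$$\Q(p^{1/p^\infty})=\bigcup_{m\geq0}\Q(p^{1/p^m}).$$
For every $\varepsilon>0$, such a compositum is generated by elements of height less than $\varepsilon$. We prove:

\begin{theo}[Theorem \ref{siegel}]
Let $S$ be an infinite set of primes, let $B$ be an algebraic extension of $\Q$ unramified at the primes of $S$, and let $M=B(p^{1/p^\infty}:p\in S)$. For every $r\geq2$, there are $r$-dimensional subspaces $V$ of $M^{r+1}$, of arbitrarily large height, such that
$$\lambda(V,M)\geq h(V)-\tfrac12\log(r+1).$$
In particular, $M$ is not a Siegel field.
\end{theo}

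Over any field, Cramer's rule gives $\lambda(V,M)\leq h(V)$. So over $M$ the coefficient $1/r$ of Siegel's lemma cannot be replaced by any number smaller than $1$.

The proof requires a lower bound for heights in $K(a^{1/n})$ that does not deteriorate as $n$ grows. The discriminant inequality of \textsc{Silverman} \cite{sil}, which is the usual tool in radical extensions (see \cite{ptw}), gives only a bound of order $(\log a)/n$. The height gaps of \cite{cdpt} are uniform in radical towers, but they concern points of small height. The first part of this article provides the bound we need. Its main consequence is a descent theorem:

\begin{theo}[Theorem \ref{descent}]
Let $a\in\Or_K$ be nonzero, and let $L=K(\theta)$ with $\theta^n=a$. Assume that $[L:K]=n$ and $\Or_L=\Or_K[\theta]$, and put $A=\log|N_{K/\Q}(a)|/[K:\Q]$. For every nonzero bundle $E$ over $K$,
$$\lambda(E,L)\geq\inf_F\left(\frac{h(F)}{f}+\frac12\log f+\frac{f-1}{2f}A\right),$$
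where $F$ runs through the nonzero subspaces of $E_K$ and $f=\dim F$.
\end{theo}

In rank $2$, this says that the minimum over $L$ is already attained over $K$ whenever it is smaller than $\frac12h(E)+\frac14(A+\log4)$. We show that this threshold is optimal for even $n$.

The argument is a slope inequality in the sense of \textsc{Bost} \cite{bos}, applied to the filtration by the degree in $\theta$, as in Pad\'e approximation. It depends on the orthogonality of the powers of $\theta$ at the infinite places. Their $p$-adic orthogonality was used by \textsc{Le Borgne} \cite{leb} to obtain optimal approximation constants in local Kummer towers. The geometric analogues of the descent theorem are the restriction theorems for vector bundles on surfaces (see \cite{lan}).

The second part contains the application to Siegel's lemma. For a single tower we obtain only a lower bound, namely $c_2(B(p^{1/p^\infty}))\geq(\log p-1)/16$ for $p\geq17$ and $B$ unramified at $p$. We do not decide whether $\Q(p^{1/p^\infty})$, or the maximal abelian extension of $\Q$, is a Siegel field.

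\section{Descent of minima.}
Throughout this part, we fix a nonzero $a\in\Or_K$ and an extension $L=K(\theta)$ such that
\begin{equation}\label{hyp}
\theta^n=a,\qquad [L:K]=n,\qquad \Or_L=\Or_K[\theta].
\end{equation}
We put $A=\log|N_{K/\Q}(a)|/[K:\Q]\geq0$. To each line over $L$ we attach a chain of subspaces over $K$, and we then compare their heights.

\subsection{Restriction of scalars.}
We recall how heights vary under a morphism. If $\varphi:G\to G'$ is an injective $\Or_K$-linear map between bundles of the same rank, then
\begin{equation}\label{det}
[K:\Q]\,\bigl(h(G')-h(G)\bigr)=\sum_{\sigma:K\to\C}\log|\det\varphi_\sigma|-\log\#\,\mathrm{coker}\,\varphi,
\end{equation}
the determinants being computed in orthonormal bases. Moreover $h(G)=h(\det G)$, and $h$ is additive on orthogonal direct sums. By convention, $h(0)=0$.

Let $G$ be a bundle over $L$. We denote by $R(G)$ the underlying $\Or_K$-module, and we equip $R(G)_\sigma=\bigoplus_{\tau\mid\sigma}G_\tau$ with the norm
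$$\|(x_\tau)\|^2=\frac1n\sum_{\tau\mid\sigma}\|x_\tau\|^2.$$
Here $\tau$ runs through the $n$ embeddings of $L$ that extend $\sigma$.

\begin{prop}\label{res}
\begin{enumerate}[(i)]
\item If $E$ is a bundle over $K$, then $R(E\otimes\Or_L)$ is the orthogonal direct sum of the submodules $E\theta^i$ for $0\leq i<n$. For $x\in E_\sigma$, we have $\|x\theta^i\|=|\sigma a|^{i/n}\|x\|$.
\item If $G$ is a bundle of rank $1$ over $L$, then $h(R(G))=nh(G)+\frac{n-1}{2}A$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The direct sum decomposition follows from (\ref{hyp}). For fixed $\sigma$, the numbers $\tau\theta$ are the $n$ roots of $X^n-\sigma a$. Hence, for $0\leq i,j<n$, the average $\frac1n\sum_{\tau\mid\sigma}(\tau\theta)^i\,\overline{(\tau\theta)^j}$ equals $|\sigma a|^{2i/n}$ if $i=j$, and vanishes otherwise.

(ii) By (i), $h(R(\Or_L))=\sum_{i<n}\frac inA=\frac{n-1}2A$. Choose a nonzero $s\in G$, and let $\varphi:\Or_L\to G$ be multiplication by $s$. Viewed over $K$, its determinant at $\sigma$ has modulus $\prod_{\tau\mid\sigma}\|s\|_\tau$. The right-hand side of (\ref{det}) is therefore the same whether we view $\varphi$ over $K$ or over $L$. This gives
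$$[K:\Q]\,\bigl(h(R(G))-h(R(\Or_L))\bigr)=[L:\Q]\,h(G).\qedhere$$
\end{proof}

\subsection{Leading subspaces of a line.}
Let $E$ be a bundle over $K$, and let $D$ be a line of $E_L=\bigoplus_{i<n}E_K\theta^i$.

\begin{defi}
For $0\leq i<n$, put $D_i=D\cap\bigoplus_{j\leq i}E_K\theta^j$. The $i$-th \emph{leading subspace} of $D$ is the subspace $F_i\subset E_K$ formed by the coefficients of $\theta^i$ in the elements of $D_i$. We put $f_i=\dim F_i$. The \emph{degree} of $D$ is the least integer $d$ such that $D_d\neq0$.
\end{defi}

With $D_{-1}=0$, we have $D_i/D_{i-1}\simeq F_i$. Also $\theta D_i\subset D_{i+1}$ for $i\leq n-2$, and $D$ has dimension $n$ over $K$. It follows that
\begin{equation}\label{flag}
F_0\subset F_1\subset\dots\subset F_{n-1},\qquad\sum_{i=0}^{n-1}f_i=n,\qquad F_i=0\iff i<d.
\end{equation}
In particular,
\begin{equation}\label{excess}
\sum_{i=d}^{n-1}(f_i-1)=d.
\end{equation}
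For $0\leq\delta\leq1$, we put
$$g(\delta)=\delta\max\left(1-\delta,\tfrac12\right).$$
The function $g$ is increasing.

\begin{prop}\label{main}
With this notation,
$$h(D)\geq\frac1n\sum_{i=d}^{n-1}\left(h(F_i)+\frac12f_i\log f_i\right)+g\left(\frac dn\right)A.$$
\end{prop}
\begin{proof}
Consider the following two submodules of rank $n$ of $R(E\otimes\Or_L)$, with the induced norms:
$$\Gamma=R\bigl(D\cap(E\otimes\Or_L)\bigr),\qquad\Gamma'=\bigoplus_{i=0}^{n-1}(F_i\cap E)\,\theta^i.$$
Proposition \ref{res} gives
\begin{equation}\label{heights}
h(\Gamma)=nh(D)+\frac An\sum_{i=0}^{n-1}i,\qquad h(\Gamma')=\sum_{i=0}^{n-1}h(F_i)+\frac An\sum_{i=0}^{n-1}if_i.
\end{equation}
We first construct a map $\det\Gamma\to\det\Gamma'$, then bound its norms, and finally estimate the coefficient of $A$.

\medskip
Put $\Gamma_i=\Gamma\cap D_i$. The quotient $\Gamma_i/\Gamma_{i-1}$ is projective of rank $f_i$, and taking the term in $\theta^i$ embeds it in $(F_i\cap E)\theta^i$. Together, these embeddings define an injective $\Or_K$-linear map
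$$\psi:\det\Gamma=\bigotimes_i\det(\Gamma_i/\Gamma_{i-1})\longrightarrow\det\Gamma'.$$
Fix an embedding $\sigma$, and let $P:\Gamma_\sigma\to\Gamma'_\sigma$ be the restriction of the orthogonal projection onto $\Gamma'_\sigma$. By Proposition \ref{res}(i), $P$ acts on $\sum_jx_j\theta^j$ by projecting each $x_j$ orthogonally onto $F_{j,\sigma}$. It therefore respects the filtrations by the degree in $\theta$. If $\sum_{j\leq i}x_j\theta^j$ lies in $\Gamma_{i,\sigma}$, then $x_i$ already lies in $F_{i,\sigma}$. So $P$ induces the above embeddings on the graded pieces, and $\psi_\sigma=\det P$.

\medskip
Choose an orthonormal basis $(e_k)$ of $E_\sigma$ such that $e_1,\dots,e_{f_i}$ span $F_{i,\sigma}$ for every $i$. This is possible by (\ref{flag}). The $n$ vectors
$$|\sigma a|^{-i/n}e_k\theta^i\qquad(d\leq i<n,\ 1\leq k\leq f_i)$$
form an orthonormal basis of $\Gamma'_\sigma$. The component of such a vector at $\tau$ is $e_k$ times a complex number of modulus $1$.

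For each $\tau\mid\sigma$, choose a unit vector $u_\tau\in E_\sigma$ spanning $D\otimes_\tau\C$. The vectors $\sqrt n\,u_\tau$, each placed in the component $\tau$, form an orthonormal basis of $\Gamma_\sigma$.

In these bases, the entry of $P$ in row $(i,k)$ and column $\tau$ has modulus $n^{-1/2}|\langle u_\tau,e_k\rangle|$. The squared length of row $(i,k)$ is thus
$$\kappa_k=\frac1n\sum_{\tau\mid\sigma}|\langle u_\tau,e_k\rangle|^2,$$
and $\sum_k\kappa_k=1$. Hadamard's inequality, followed by the inequality of arithmetic and geometric means, gives
$$|\det P|^2\prod_{i\geq d}f_i^{f_i}\leq\prod_{(i,k)}f_i\kappa_k\leq\Biggl(\frac1n\sum_{i\geq d}f_i\sum_{k\leq f_i}\kappa_k\Biggr)^{\!n}\leq1.$$
This holds for every $\sigma$. Formula (\ref{det}), applied to $\psi$, now yields
$$h(\Gamma)\geq h(\Gamma')+\frac12\sum_{i\geq d}f_i\log f_i.$$
By (\ref{heights}), this means that
\begin{equation}\label{raw}
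nh(D)\geq\sum_{i\geq d}\left(h(F_i)+\frac12f_i\log f_i\right)+\frac An\,\Sigma,\qquad\text{where }\Sigma=\sum_{i=0}^{n-1}i(f_i-1).
\end{equation}

\medskip
It remains to show that $\Sigma\geq n^2g(d/n)$. If $d=0$, all the $f_i$ equal $1$ and $\Sigma=0$. Suppose $d\geq1$, and let $s$ be the number of indices $i$ with $f_i\geq2$. These are the last $s$ indices, and $1\leq s\leq\min(d,n-d)$ by (\ref{flag}) and (\ref{excess}). Their mean is $(2n-s-1)/2$. On them, the weights $f_i-1$ are nondecreasing and have sum $d$. By Chebyshev's sum inequality, these indices contribute at least $d(2n-s-1)/2$ to $\Sigma$. The indices $i<d$ contribute $-d(d-1)/2$, and the others contribute nothing. Hence
$$\Sigma\geq\frac{d\,(2n-s-d)}2\geq d\max\left(n-d,\frac n2\right)=n^2g\left(\frac dn\right).$$
Since $A\geq0$, the proposition follows from (\ref{raw}).
\end{proof}

In the standard bundle, this shows that a point of small height is the value at $\theta$ of a polynomial map of small degree.

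\begin{cor}\label{pade}
Let $D$ be a line of $L^N$, with its usual height. There is a vector $v\in K[t]^N$, of degree $d<n$, such that $v(\theta)$ spans $D$ and
$$h(D)\geq g(d/n)\,A.$$
\end{cor}
\begin{proof}
Take $E=\Or_K^N$, let $d$ be the degree of $D$, and let $v(\theta)$ be a nonzero element of $D_d$. The height of a nonzero subspace of $K^N$ is that of its Pl\"ucker vector, which is nonnegative by the product formula. The sum in Proposition \ref{main} is therefore nonnegative.
\end{proof}

\subsection{The optimal constant.}
\begin{thm}\label{descent}
Under hypothesis (\ref{hyp}), every nonzero bundle $E$ over $K$ satisfies
$$\lambda(E,L)\geq\inf_F\left(\frac{h(F)}{f}+\frac12\log f+\frac{f-1}{2f}A\right),$$
where $F$ runs through the nonzero subspaces of $E_K$ and $f=\dim F$. In particular, if $E$ has rank $2$ and
$$\lambda(E,L)<\tfrac12h(E)+\tfrac14(A+\log4),$$
then $\lambda(E,L)=\lambda(E,K)$.
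\end{thm}
\begin{proof}
Let $D$ be a line of $E_L$. We have $g(d/n)\geq d/(2n)$. Using (\ref{excess}) to express $d$, we deduce from Proposition \ref{main} that
$$h(D)\geq\sum_{i=d}^{n-1}\frac{f_i}{n}\left(\frac{h(F_i)}{f_i}+\frac12\log f_i+\frac{f_i-1}{2f_i}A\right).$$
The weights $f_i/n$ have sum $1$, which proves the first assertion. In rank $2$, the infimum in the statement is the smaller of $\lambda(E,K)$ and $\frac12h(E)+\frac14(A+\log4)$. Since $\lambda(E,L)\leq\lambda(E,K)$, the second assertion follows.
\end{proof}

The term $\frac12\log f$ matches the one in Minkowski's theorem. This gives a condition for descent that is independent of the rank. Let $\rd_K$ denote the root discriminant of $K$.

\begin{cor}
If $A\geq2\log\rd_K$, then $\lambda(E,L)=\lambda(E,K)$ for every nonzero bundle $E$ over $K$.
\end{cor}
\begin{proof}
Let $F\subset E_K$ have dimension $f\geq2$, and put $m=[K:\Q]$. For the quadratic form $\sum_\sigma\|x\|_\sigma^2$, the $\Z$-lattice $F\cap E$ has rank $fm$ and covolume $\rd_K^{fm/2}e^{mh(F)}$. By Minkowski's theorem, it contains a nonzero $x$ with
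$$\sum_\sigma\|x\|_\sigma^2\leq fm\,\rd_K\,e^{2h(F)/f}.$$
By the inequality of arithmetic and geometric means,
$$\lambda(E,K)\leq h(Kx)\leq\frac{h(F)}f+\frac12\log f+\frac12\log\rd_K.$$
As $\frac12\log\rd_K\leq\frac A4\leq\frac{f-1}{2f}A$, the infimum in Theorem \ref{descent} equals $\lambda(E,K)$.
\end{proof}

When $K$ has large discriminant, the minimum can drop. The next proposition shows that it can drop exactly to the threshold of Theorem \ref{descent}.

\begin{prop}
Let $a\geq2$ be an integer and $n$ an even integer such that $\theta=a^{1/n}$ satisfies (\ref{hyp}) over $\Q$. There exist real quadratic fields $K$ over which (\ref{hyp}) still holds, and bundles $E$ of rank $2$ over $K$, such that $\lambda(E,K)-\frac12h(E)$ is arbitrarily large and
$$\lambda(E,K(\theta))=\tfrac12h(E)+\tfrac14\log(4a).$$
\end{prop}
\begin{proof}
Let $q\equiv1\pmod4$ be a large prime not dividing $an$, and put $K=\Q(\sqrt q)$. The discriminants of $K$ and $\Q(\theta)$ are coprime, so (\ref{hyp}) holds over $K$. Put $T=\frac18\log q$. We equip $E=\Or_K^2$, at the two embeddings $\sigma_\pm$ of $K$, with the norms
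$$\|(u,w)\|_\pm^2=\tfrac12\left(e^{\pm2T}|u+w\sqrt a|^2+e^{\mp2T}|u-w\sqrt a|^2\right).$$
Both forms have determinant $a$, so $h(E)=\frac12\log a$. The vector $(\theta^{n/2},1)$ is primitive. Its squared norm is $2ae^{2T}$ at half of the embeddings of $K(\theta)$, and $2ae^{-2T}$ at the others. The line it spans therefore has height
$$\tfrac12\log(2a)=\tfrac12h(E)+\tfrac14\log(4a).$$
By Theorem \ref{descent}, it is enough to show that $\lambda(E,K)\geq T-\frac12\log2$.

Let $D$ be a line of $K^2$. If $D$ is defined over $\Q$, it is spanned by a primitive vector $(u,w)\in\Z^2$. Since $a$ is not a square,
$$2h(D)=\log\bigl(\|(u,w)\|_+\|(u,w)\|_-\bigr)\geq\log\bigl(\tfrac12e^{2T}|u^2-aw^2|\bigr)\geq2T-\log2.$$

Otherwise, let $x=(u,w)$ span $D$, let $\mathfrak a=u\Or_K+w\Or_K$, and denote the conjugation of $K$ by a bar. Then $\Delta=u\bar w-w\bar u$ is nonzero and belongs to $\mathfrak a\bar{\mathfrak a}$. In fact it belongs to $\sqrt q\,\mathfrak a\bar{\mathfrak a}$. To see this, scale $x$ so that $\mathfrak a$ is prime to $q$, and note that conjugation acts trivially modulo $\sqrt q$. Let $\|\cdot\|_0$ and $h_0$ be the standard norm and height. We obtain
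$$q\,N(\mathfrak a)^2\leq|N_{K/\Q}(\Delta)|\leq\|x\|_0^2\,\|\bar x\|_0^2,$$
that is, $h_0(D)\geq\frac14\log q=2T$. Since $\|\cdot\|_\pm\geq e^{-T}\|\cdot\|_0$, we conclude that $h(D)\geq T$.
\end{proof}

\section{Application to \textsc{Siegel}'s lemma.}
For rational $\beta$, we write $p^\beta$ for the positive real value. An algebraic extension of $\Q$ is called unramified at $p$ if all the number fields it contains are.

Suppose that $K$ is unramified at $p$ and that $n$ is a power of $p$. Then $X^n-p$ is an Eisenstein polynomial at every prime of $K$ above $p$, and its discriminant is a power of $p$ up to sign. Hence $\theta=p^{1/n}$ satisfies (\ref{hyp}) with $A=\log p$, and $K(\theta)/K$ is unramified outside $p$. The results of the first part thus apply to every layer of the tower, and to every such $K$, with the same constant $A$.

\subsection{Infinitely many towers.}
\begin{prop}\label{linear}
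Let $B$ be an algebraic extension of $\Q$ unramified at $p$, and let $M=B(p^{1/p^\infty})$. Let $\beta\in\Z[1/p]$ with $0<\beta\leq\frac12$, and let $\ell,\ell'$ be linear forms in $N$ variables with coefficients in $B$. If $x\in M^N$ satisfies
$$\ell(x)+p^\beta\ell'(x)=0\quad\text{and}\quad\ell'(x)\neq0,$$
then the line spanned by $x$ has height at least $\beta(1-\beta)\log p$.
\end{prop}
\begin{proof}
Choose a number field $K\subset B$ containing the coefficients of $\ell$ and $\ell'$, and a power $n$ of $p$, such that $e=\beta n$ is an integer and $x$ has its coordinates in $K(\theta)$, where $\theta=p^{1/n}$. Let $v$ and $d$ be given by Corollary \ref{pade} for the line spanned by $x$. The polynomial
$$\ell(v(t))+t^e\,\ell'(v(t))\in K[t]$$
vanishes at $\theta$, and $\ell'(v(t))\neq0$.

Suppose that $d<e$. The two summands then have no monomial in common, so the polynomial is nonzero. Its degree is at most $e+d<2e\leq n$, which contradicts $[K(\theta):K]=n$. Thus $d\geq e$, and the height is at least
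$$g(d/n)\log p\geq g(\beta)\log p=\beta(1-\beta)\log p.\qedhere$$
\end{proof}

This bound does not depend on the heights of $\ell$ and $\ell'$. We may therefore use radicals from the other towers as coefficients.

\begin{thm}\label{siegel}
Let $S$ be an infinite set of primes, let $B$ be an algebraic extension of $\Q$ unramified at the primes of $S$, and let $M=B(p^{1/p^\infty}:p\in S)$. For every $r\geq2$, there are $r$-dimensional subspaces $V$ of $M^{r+1}$, of arbitrarily large height, such that
$$\lambda(V,M)\geq h(V)-\tfrac12\log(r+1).$$
In particular $c_r(M)=+\infty$ for every $r\geq2$, and $M$ is not a Siegel field.
\end{thm}
\begin{proof}
Fix $\varepsilon>0$ with $re^{4\varepsilon}<r+1$, and let $T$ be a large real number. Choose distinct primes $p_1,\dots,p_r\in S$ so large that
$$\frac{T+\varepsilon}{\log p_i}\leq\min\left(\frac12,\frac\varepsilon T\right).$$
Since $\Z[1/p_i]$ is dense in the real line, there is $\beta_i\in\Z[1/p_i]$ with $T\leq\beta_i\log p_i\leq T+\varepsilon$. Then $\beta_i\leq\frac12$ and
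$$\beta_i(1-\beta_i)\log p_i\geq T\left(1-\frac\varepsilon T\right)=T-\varepsilon.$$
Let $V\subset M^{r+1}$ be the hyperplane
$$x_0+p_1^{\beta_1}x_1+\dots+p_r^{\beta_r}x_r=0.$$
By duality (see \cite{sch}), $h(V)$ is the height of the vector of coefficients. These coefficients are algebraic integers, the first is $1$, and all the conjugates of $p_i^{\beta_i}$ have the same modulus. Hence
$$T\leq h(V)=\frac12\log\Bigl(1+\sum_{i=1}^rp_i^{2\beta_i}\Bigr)\leq T-\varepsilon+\frac12\log\left(e^{2\varepsilon-2T}+re^{4\varepsilon}\right).$$
For $T$ large enough, this gives $h(V)\leq T-\varepsilon+\frac12\log(r+1)$.

Let $x$ be a nonzero element of $V$. There is an index $i\geq1$ with $x_i\neq0$. The field
$$B_i=B(p^{1/p^\infty}:p\in S,\ p\neq p_i)$$
is unramified at $p_i$, and $M=B_i(p_i^{1/p_i^\infty})$. The forms $\ell=x_0+\sum_{j\neq0,i}p_j^{\beta_j}x_j$ and $\ell'=x_i$ have coefficients in $B_i$. By Proposition \ref{linear}, the line spanned by $x$ has height at least $T-\varepsilon$. Consequently
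$$\lambda(V,M)\geq T-\varepsilon\geq h(V)-\tfrac12\log(r+1).$$

Finally, $V$ is defined over a number field $K\subset M$, and $V\cap\Or_K^{r+1}$ is a bundle of rank $r$ over $K$. So $c_r(M)\geq(1-\frac1r)h(V)-\frac12\log(r+1)$, and the right-hand side tends to infinity with $T$.
\end{proof}

\begin{cor}
If $k$ is a number field and $S$ is an infinite set of primes, then $k(p^{1/p^\infty}:p\in S)$ is not a Siegel field.
\end{cor}
\begin{proof}
Let $S_0$ be the finite set of primes of $S$ that ramify in $k$. Apply Theorem \ref{siegel} to $S\setminus S_0$ and $B=k(p^{1/p^\infty}:p\in S_0)$.
\end{proof}

\subsection{Towards the case of a single tower.}
With only one tower, the other radicals are no longer available as coefficients. A congruence modulo a rational integer can take their place.

\begin{thm}\label{single}
Let $p\geq17$ be a prime, let $B$ be an algebraic extension of $\Q$ unramified at $p$, and let $M=B(p^{1/p^\infty})$. Then
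$$c_2(M)\geq\frac{\log p-1}{16}.$$
\end{thm}
\begin{proof}
Put $N=\lfloor p^{1/4}\rfloor\geq2$ and $\nu=\log N/\log p\leq\frac14$. Let $\beta\in\Z[1/p]$ with $0<\beta\leq\frac12$. Over $\Q(p^\beta)$, consider the bundle $E$ of pairs of integers $(u,w)$ such that $w\equiv p^\beta u\pmod N$, with the standard norms. It has basis $(1,p^\beta)$, $(0,N)$, so $h(E)=\log N$.

Let $D$ be a line of $M^2$. It is defined over a field $L=K(\theta)$, where $K\subset B$ is a number field, $\theta=p^{1/n}$, and $n$ is a power of $p$ such that $e=\beta n$ is an integer. Write $h_0(D)$ for its usual height and $h(D)$ for its height in $E$. Let $J$ be the image of $D\cap\Or_L^2$ under the map
$$\Or_L^2\longrightarrow\Or_L/N\Or_L,\qquad(u,w)\longmapsto w-\theta^eu,$$
whose kernel is $E\otimes\Or_L$. By (\ref{det}),
\begin{equation}\label{index}
h(D)=h_0(D)+\frac{\log\#J}{[L:\Q]}.
\end{equation}
Let $v=(v_1,v_2)$ and $d$ be given by Corollary \ref{pade}, and put $\delta=d/n$. If $d\geq e$, then
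$$h(D)\geq h_0(D)\geq\beta(1-\beta)\log p.$$

Suppose now that $d<e$. Let $\mathfrak q$ be a prime of $K$ dividing $N$. After multiplying $v$ by an element of $K^\times$, we may assume that its coefficients lie in $\Or_K$ and do not all lie in $\mathfrak q$. Since $d<e$, the polynomial $Q=v_2-t^ev_1$ is nonzero modulo $\mathfrak q$. Its degree is at most $e+d<n$. The elements
$$\theta^jQ(\theta),\qquad0\leq j<n-e-d,$$
are therefore linearly independent over $\Or_K/\mathfrak q$ in $\Or_L/\mathfrak q\Or_L=(\Or_K/\mathfrak q)[t]/(t^n-p)$. By Nakayama's lemma, they are part of a basis of the localization of $\Or_L$ at $\mathfrak q$. Their classes modulo $N$ belong to $J$, being the images of the vectors $\theta^jv(\theta)$. So $J_{\mathfrak q}$ contains a free module of rank $n-e-d$ over $\Or_{K,\mathfrak q}/N$.

Taking the product over the primes $\mathfrak q$ dividing $N$, we get $\#J\geq N^{[K:\Q](n-e-d)}$. By (\ref{index}) and Corollary \ref{pade},
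$$h(D)\geq\delta(1-\delta)\log p+(1-\beta-\delta)\log N\geq(1-\beta)\log N,$$
where the last step uses $(1-\delta)\log p\geq\frac12\log p\geq\log N$.

In both cases, $h(D)\geq(1-\beta)\min(\beta,\nu)\log p$. This is a lower bound for $\lambda(E,M)$. Letting $\beta$ tend to $\nu$, we obtain
$$c_2(M)\geq\nu(1-\nu)\log p-\frac\nu2\log p=\frac{\log p}{16}-\frac{\bigl(\log(p^{1/4}/N)\bigr)^2}{\log p}.$$
Since $1\leq p^{1/4}/N\leq\frac32$, the subtracted term is at most $(\log\frac32)^2/\log17<\frac1{16}$.
\end{proof}

\begin{cor}
A Siegel field $M$ can be written as $B(p^{1/p^\infty})$, with $B$ unramified at $p$, for only finitely many primes $p$.
\end{cor}
\begin{proof}
By Theorem \ref{single}, such a prime satisfies $p<17$ or $\log p\leq16\,c_2(M)+1$.
\end{proof}

\begin{rmq}
In a fixed tower, the constant $A$ of Proposition \ref{main} is fixed, and this is why Theorem \ref{single} gives only a finite bound. In the layers of a cyclotomic tower to which (\ref{hyp}) applies, we even have $A=0$, and the threshold in rank $2$ reduces to $\frac12h(E)+\frac12\log2$. Deciding the Siegel property for $\Q(p^{1/p^\infty})$ or for $\Q^{\mathrm{ab}}$ would require a further idea.
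\end{rmq}

\begin{rmq}
The equality $\Or_L=\Or_K[\theta]$ is essential in Proposition \ref{res}. It can fail when $K$ is ramified at a prime dividing $n$. For this reason, our proof does not extend to the field generated by all the real roots of all the primes.
\end{rmq}

\end{document}
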